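\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[left=3cm, right=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Martensite with constant Curl can be stress-free}
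\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Ginster and Acharya proved that a field of rotations with constant $\curl$ is constant. Hence a nonlinear elastic body with one energy well and a uniform, non-zero dislocation density is always stressed. They asked what happens if there are several wells. We answer this question for every martensitic transformation of a cubic lattice.

It is shown that each divergence-free field which is small in $L^p$, $p>3$, is the $\curl$ of a field with values in the martensitic wells. For a constant dislocation density $\alpha$ and a small transformation strain $\eta$, the largest stress-free ball has a radius of order $\sqrt{\eta}/|\alpha|$. We determine the scaling of the minimal energy in larger balls and its limit in the critical regime. If all lattice-invariant shears are admitted, every smooth dislocation density is stress-free, whatever its size.
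\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

It has been known since the work of Nye \cite{Nye} that in linear elasticity a uniform distribution of dislocations causes no stress: every constant matrix is the $\curl$ of a linear field of infinitesimal rotations. The nonlinear theory behaves differently. Acharya \cite{A19} in two dimensions, and Ginster and Acharya \cite{GA} in three, proved that a field with values in the rotations and with constant $\curl$ is constant. A body whose energy has the single well $SO(3)$ therefore cannot carry a uniform, non-zero dislocation density without stress. In \cite[Section 1]{GA} it is asked how the stress is to be described for an energy with several wells and, in particular, whether it can vanish. In other words, given $K=SO(3)U_1\cup\dots\cup SO(3)U_N$ and a constant $\alpha\neq0$, can one solve
\begin{equation}\label{eq: problem}
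\curl F=\alpha,\qquad F\in K\quad\text{a.e. in }\Omega\,?
\end{equation}

The main example of a material with several wells is martensite \cite{BJ,Bh03}. Its wells are related by the symmetry of the parent lattice and so have the same determinant. For $\alpha=0$ much is known. M\"uller and \v{S}ver\'ak \cite{MS} developed convex integration under a determinant constraint and applied it to two wells in the plane. In three dimensions, Bhattacharya \cite{Bh92} and Dolzmann and Kirchheim \cite{DK} studied the average deformations available to transformations of a cubic lattice. Conti, Dolzmann and Kirchheim \cite{CDK} constructed exact solutions for an open set of boundary data in the cubic-to-tetragonal case, and R\"uland \cite{Ru} treated the cubic-to-orthorhombic case in the geometrically linear theory. For $\alpha\ne0$ the available results point towards rigidity. The estimate of Friesecke, James and M\"uller \cite{FJM} was extended to fields with non-vanishing $\curl$ in \cite{MSZ,CG}. Versions for several wells hold if the divergence is controlled as well \cite{ARS} or if the wells are strongly incompatible \cite{CS}. These estimates do not decide \eqref{eq: problem}.

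We show that the answer is affirmative for \emph{every} non-trivial transformation of a cubic lattice, be it tetragonal, trigonal, orthorhombic, monoclinic or triclinic. Moreover, $\alpha$ need not be constant. Problem \eqref{eq: problem} is solvable for each divergence-free $\alpha$ which is small in $L^p$, $p>3$ (Theorem \ref{thm: cubic}). Some smallness is necessary, since $K$ is bounded. It can be dropped for smooth $\alpha$ if $K$ has the full symmetry $SL(3,\Z)$ of a Bravais lattice (Theorem \ref{thm: lattice}).

For constant $\alpha$ we find the sharp scaling of the smallness condition. Let $\eta$ be the size of the transformation strain, let $\Omega$ be a ball of radius $L$, and put $a=|\alpha|L$. For small $\eta$ we prove in Theorem \ref{thm: size} that
\begin{equation}\label{eq: law}
\inf_{\curl F=\alpha}\ \fint_{\Omega}\dist(F,K)^2\,dx\quad
\begin{cases}
=0,\text{ and is attained,}&\text{if } a\le c\sqrt\eta,\\
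\simeq\min\{a^4,a^2\}&\text{if } a\ge C\sqrt\eta.
\end{cases}
\end{equation}
The second line rests on an optimal quantitative version of the theorem of \cite{GA}. In the regime $a^2\simeq\eta$ we compute the limit of the rescaled energy (Theorem \ref{thm: limit}). There the dislocations act as a uniform source of incompatibility, quadratic in $\alpha$, in the geometrically linear multi-well theory.

Two difficulties have to be overcome. First, by \cite{GA}, a solution with constant $\alpha\ne0$ cannot stay in one well on any open set. The piecewise affine maps on which \cite{MS,CDK} are built are thus unavailable. The methods of \cite{DM} for $x$-dependent inclusions need room in all directions of matrix space, which the determinant constraint denies. We insert laminates by volume-preserving diffeomorphisms and restore the determinant in the coordinates in which the laminate is invisible. Second, convex integration needs an open set of matrices which can be split repeatedly towards $K$. To our knowledge, in the nonlinear three-dimensional theory such a set had been found only for the tetragonal wells \cite{CDK}. We obtain it for all cubic transformations by regarding twinning as a control system and borrowing the idea of normal reachability \cite{Su}.

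In \eqref{eq: problem} the unknown is the elastic strain, as in \cite{MSZ,ARS}. In \cite{A19} the $\curl$ is applied to the inverse elastic strain on the current configuration, which replaces $K$ by $K^{-1}$. The existence results and \eqref{eq: law} hold in both settings. As in \cite{GA}, the body is traction-free and interfaces cost no energy. We do not prescribe boundary values, and we do not classify the wells of non-cubic parent lattices.

After fixing the notation, we prove a general existence theorem for fields with prescribed $\curl$ and determinant in Section \ref{sec: flex}. It is applied to cubic wells in Section \ref{sec: cubic}. Section \ref{sec: size} contains the quantitative results.

\section{Notation}

We write $Id$ for the identity matrix, $A:B=\tr(A^TB)$, $|A|^2=A:A$ and $A_{sym}=\frac12(A+A^T)$. The space $Sym_0$ of trace-free symmetric $3\times3$ matrices is the orthogonal sum of the subspace $\cD$ of diagonal matrices and the subspace $\cN$ of matrices with zero diagonal. The operators $\curl$ and $\div$ act on rows and are understood in the sense of distributions. The ball of radius $L$ about $0$ is $B_L$. The set $\Omega$ is always a bounded domain with smooth boundary. The symbol $\lesssim$ hides a constant.

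For $\kappa\in\R^{3\times3}$ the skew-symmetric field defined by $A(x)v=(\kappa x)\times v$ has the constant $\curl$
\begin{equation}\label{eq: nye}
\beta=(\tr\kappa)\,Id-\kappa^T,\qquad\text{and}\qquad |\beta|^2=|\kappa|^2+(\tr\kappa)^2 .
\end{equation}
This is Nye's formula. It defines a bijection $\kappa\mapsto\beta$, and we write $A=A_\beta$.

Let $\Sigma=\{F\in\R^{n\times n}:\det F=1\}$. Subsets of $\Sigma$ are called open if they are relatively open. A \emph{rank-one segment} is a segment whose endpoints lie in $\Sigma$ and differ by a matrix of rank at most one. It has the form $\{F(Id+t\,a\otimes\xi):t_-\le t\le t_+\}$ with $a\cdot\xi=0$, and lies in $\Sigma$. Rank-one segments are preserved by left and right multiplication with elements of $\Sigma$. They are also preserved by inversion, because $(Id+t\,a\otimes\xi)^{-1}=Id-t\,a\otimes\xi$.

For $\cV\subseteq\Sigma$ put $\cV^{(0)}=\cV$, and let $\cV^{(k+1)}$ be the union of the rank-one segments with endpoints in $\cV^{(k)}$. The lamination hull is $\cV^{lc}=\bigcup_k\cV^{(k)}$. If $\cV$ is open, so are all these sets, as one sees by multiplying with matrices close to $Id$. By $K_\delta$ we denote the open $\delta$-neighborhood of $K$. The next notion is a form of the in-approximations in \cite{MS}; see also \cite{Sy}.

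\begin{definition}
Let $K\subseteq\Sigma$ be compact. A bounded open set $\cO\subseteq\Sigma$ is \emph{reducible to $K$} if $\cO\subseteq(\cO\cap K_\delta)^{lc}$ for all $\delta>0$.
\end{definition}

If $\cO$ is reducible to $K$, then so is $\cO^{lc}$. Moreover $\cO^{-1}$ is reducible to $K^{-1}$, and $\cO M$ is reducible to $KM$ for $M\in\Sigma$. Reducibility also passes to finite unions.

Finally, let $n=3$ and let $\cP\subseteq SO(3)$ be the group of the $24$ rotations of the cube. The martensitic wells with transformation matrix $U$ are
\[
K(U)=\bigcup_{P\in\cP}SO(3)\,UP .
\]
We assume $\det U=1$, which can be achieved by multiplying $F$ and $\alpha$ by a constant. The transformation is non-trivial if $U\notin SO(3)$.

\section{Flexibility for Fields with Prescribed Curl in Dimension $n$}\label{sec: flex}

In this section $n\geq2$ is arbitrary. Adding a gradient to a field does not change its $\curl$, so we look for gradients which move a given field into $K$.

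\subsection{Restoring the Determinant}

We begin with a local solvability result for the Jacobian equation.

\begin{proposition}\label{prop: det}
Let $\gamma\in(0,1)$ and $F\in C^{0,\gamma}(\overline\Omega;\Sigma)$. There are $\delta,C>0$ such that for each matrix field $\tilde F$ with $\|\tilde F-F\|_{C^{0,\gamma}}<\delta$ there is $\psi\in C^{1,\gamma}(\overline\Omega;\R^n)$ with
\[
\det(\tilde F+\nabla\psi)=1,\qquad \|\psi\|_{C^{1,\gamma}}\le C\|\det\tilde F-1\|_{C^{0,\gamma}}.
\]
\end{proposition}

\begin{proof}
Since $F^T\cof F=Id$, there is a smooth matrix field $B$ with $|B^T\cof F-Id|\le\frac12$ on $\overline\Omega$. For scalar functions $\chi\in C^{2,\gamma}(\overline\Omega)$ vanishing on $\partial\Omega$ consider
\[
T(\tilde F,\chi)=\det\big(\tilde F+\nabla(B\nabla\chi)\big)-1\in C^{0,\gamma}(\overline\Omega).
\]
This is a smooth map between Banach spaces, and $T(F,0)=0$. Its derivative in $\chi$ at $(F,0)$ is $\chi\mapsto(B^T\cof F):\nabla^2\chi+b\cdot\nabla\chi$ for some $b\in C^{0,\gamma}$. This operator is uniformly elliptic and has no term of order zero. By Schauder theory \cite[Theorem 6.14]{GT} it is an isomorphism. The implicit function theorem gives a solution of $T(\tilde F,\chi)=0$ with $\|\chi\|_{C^{2,\gamma}}\lesssim\|T(\tilde F,0)\|_{C^{0,\gamma}}$. We set $\psi=B\nabla\chi$.
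\end{proof}

The constants in Proposition \ref{prop: det} degenerate if $F$ oscillates rapidly, so it cannot be applied directly to a fine laminate. The following statement avoids this by a change of variables.

\begin{proposition}\label{prop: insert}
Let $F\in C^{0,\gamma}(\overline\Omega;\Sigma)$. Let $\Phi_\lambda$, $\lambda\ge1$, be smooth diffeomorphisms of $\overline\Omega$ with $\det\nabla\Phi_\lambda=1$ and
\begin{equation}\label{eq: Phi}
\lambda|\Phi_\lambda(x)-x|+|\nabla\Phi_\lambda(x)|+\lambda^{-1}|\nabla^2\Phi_\lambda(x)|\le C .
\end{equation}
Then for large $\lambda$ there are $u_\lambda\in C^{1,\gamma/4}(\overline\Omega;\R^n)$ with $\det(F+\nabla u_\lambda)=1$ such that
\[
u_\lambda\to0\quad\text{and}\quad F+\nabla u_\lambda-F\nabla\Phi_\lambda\to0\qquad\text{uniformly as }\lambda\to\infty .
\]
\end{proposition}

\begin{proof}
We drop the index of $\Phi_\lambda$. Extend $F$ to a H\"older field on $\R^n$ and let $F_\ell$ be its mollification at scale $\ell=\lambda^{-1/2}$. For $v(x)=F_\ell(x)(\Phi(x)-x)$ we have $F+\nabla v=F\nabla\Phi+H$, where
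\[
H_{ij}=\big((F_\ell-F)(\nabla\Phi-Id)\big)_{ij}+\sum_k\partial_j(F_\ell)_{ik}\,(\Phi_k-x_k).
\]
By \eqref{eq: Phi}, $\|H\|_\infty\lesssim\ell^\gamma+\ell^{\gamma-1}\lambda^{-1}\lesssim\lambda^{-\gamma/2}$ and $\|H\|_{C^{0,\gamma}}\lesssim\lambda^\gamma$. Define $\tilde F$ by
\[
F+\nabla v=(\tilde F\circ\Phi)\nabla\Phi,\qquad\text{that is,}\qquad \tilde F=\big(F+H(\nabla\Phi)^{-1}\big)\circ\Phi^{-1}.
\]
The maps $\Phi^{-1}$ are uniformly Lipschitz and move points by $O(\lambda^{-1})$. Thus $\|\tilde F-F\|_\infty\lesssim\lambda^{-\gamma/2}$ and $\|\tilde F-F\|_{C^{0,\gamma}}\lesssim\lambda^\gamma$. Interpolation gives
\[
\|\tilde F-F\|_{C^{0,\gamma/4}}\lesssim(\lambda^{-\gamma/2})^{3/4}(\lambda^{\gamma})^{1/4}=\lambda^{-\gamma/8}.
\]
We now apply Proposition \ref{prop: det} at the \emph{fixed} field $F$, with exponent $\gamma/4$. It yields $\psi$ with $\det(\tilde F+\nabla\psi)=1$ and $\|\psi\|_{C^{1,\gamma/4}}\to0$. The function $u_\lambda=v+\psi\circ\Phi$ satisfies
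\[
F+\nabla u_\lambda=\big((\tilde F+\nabla\psi)\circ\Phi\big)\nabla\Phi=F\nabla\Phi+H+(\nabla\psi\circ\Phi)\nabla\Phi ,
\]
and all assertions follow.
\end{proof}

\subsection{The General Result}

With Proposition \ref{prop: insert} at hand we can run the Baire category method \cite{DM}, in the form given to it by Kirchheim \cite{Ki}.

\begin{theorem}\label{thm: flex}
Let $\cO\subseteq\Sigma$ be reducible to the compact set $K$, and let $F_0:\overline\Omega\to\cO$ be H\"older continuous. Then there are Lipschitz maps $u:\overline\Omega\to\R^n$, with arbitrarily small supremum norm, such that $F_0+\nabla u\in K$ almost everywhere.
\end{theorem}

\begin{proof}
We may assume $\cO=\cO^{lc}$. Let $X_0$ be the set of all $u\in\bigcup_{\gamma>0}C^{1,\gamma}(\overline\Omega;\R^n)$ such that $F_0+\nabla u\in\cO$ on $\overline\Omega$. It contains $0$.

\emph{Step 1: one lamination.} Let $\cV\subseteq\cO$ be open, let $u\in X_0$, and suppose that $F=F_0+\nabla u$ takes values in $\cV^{(j+1)}$ on an open set $\omega\subseteq\Omega$. We claim that for $\eps>0$ there is $u'\in X_0$ with $\|u'-u\|_\infty<\eps$ such that $F_0+\nabla u'\in\cV^{(j)}$ on an open set of measure larger than $|\omega|-\eps$.

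For each $x_0\in\omega$ there are $t_-<0<t_+$ and vectors $a,\xi$ with $|\xi|=1$, $a\cdot\xi=0$, such that
\begin{equation}\label{eq: ends}
F(x)(Id+t_\pm\,a\otimes\xi)\in\cV^{(j)}
\end{equation}
for $x=x_0$. Here $a=0$ if $F(x_0)\in\cV^{(j)}$. By openness, \eqref{eq: ends} persists on small closed balls about $x_0$. By Vitali's theorem, finitely many disjoint balls of this kind cover $\omega$ up to measure $\eps/2$.

In each ball choose a smooth cut-off function $0\le\chi\le1$ with compact support in the interior, which equals $1$ except on a small fraction of the ball. Choose also a smooth periodic function $h$ with $t_-\le h''\le t_+$ and with $h''\in\{t_-,t_+\}$ except on a small fraction of the period. Put
\begin{align*}
b&=\lambda^{-2}\div\big(\chi\,h(\lambda\xi\cdot x)(a\otimes\xi-\xi\otimes a)\big)\\
&=\lambda^{-1}\chi\,h'(\lambda\xi\cdot x)\,a+\lambda^{-2}h(\lambda\xi\cdot x)(a\otimes\xi-\xi\otimes a)\nabla\chi ,
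\end{align*}
and $b=0$ outside the balls. Then $\div b=0$, $|b|\lesssim\lambda^{-1}$, $|\nabla b|\lesssim1$ and $|\nabla^2b|\lesssim\lambda$. So the time-one map $\Phi_\lambda$ of $b$ preserves volume and satisfies \eqref{eq: Phi}. Since $\xi\cdot b=O(\lambda^{-2})$, the phase $\lambda\xi\cdot x$ changes only by $O(\lambda^{-1})$ along a trajectory. Hence $\nabla b=\chi(x)h''(\lambda\xi\cdot x)\,a\otimes\xi+O(\lambda^{-1})$ along the trajectory starting at $x$. As $(a\otimes\xi)^2=0$, the linearized flow gives
\[
\nabla\Phi_\lambda(x)=Id+\chi(x)h''(\lambda\xi\cdot x)\,a\otimes\xi+O(\lambda^{-1}).
\]
Consequently $F\nabla\Phi_\lambda$ is everywhere within $O(\lambda^{-1})$ of a fixed compact subset of $\cO$. If the two fractions above are small and $\lambda$ is large, it is within $O(\lambda^{-1})$ of a fixed compact subset of $\cV^{(j)}$ on a set of measure larger than $|\omega|-\eps$. The claim follows with $u'=u+u_\lambda$, where $u_\lambda$ is given by Proposition \ref{prop: insert}.

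\emph{Step 2: iteration.} Let $u\in X_0$, $\delta>0$ and $\cV=\cO\cap K_\delta$. The increasing open sets $\cV^{(k)}$ cover $\cO$, so one of them contains the compact range of $F_0+\nabla u$. We apply Step 1 $k$ times. This gives elements $u'\in X_0$, arbitrarily close to $u$ in the supremum norm, for which $\{F_0+\nabla u'\notin K_\delta\}$ has arbitrarily small measure.

\emph{Step 3: passage to the limit.} Let $X$ be the closure of $X_0$ in $C^0(\overline\Omega;\R^n)$. It is a complete metric space of uniformly Lipschitz maps. The map $\nabla:X\to L^1$ is a pointwise limit of continuous maps, namely of mollified gradients restricted to subdomains which exhaust $\Omega$. By Baire's theorem its points of continuity are dense in $X$. Let $u$ be such a point. By Step 2 there are $u_k\in X_0$ with $u_k\to u$ uniformly and $\dist(F_0+\nabla u_k,K)\to0$ in measure. Since $\nabla u_k\to\nabla u$ in $L^1$, we conclude that $F_0+\nabla u\in K$ almost everywhere.
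\end{proof}

\section{Stress-Free States for Cubic Wells in Dimension $3$}\label{sec: cubic}

\subsection{Twinning as a Control System}

The cube has nine two-fold axes, spanned by the vectors $e_i$ and $e_i\pm e_j$. A plane contains at most four of them. If $\nu$ is a unit vector on such an axis, then $P_\nu=2\nu\otimes\nu-Id\in\cP$. For $U\in\Sigma$ write $C=U^TU$, $p=\nu\cdot C\nu$, $q=\nu\cdot C^{-1}\nu$, and
\[
M_{\nu,1}(U)=2\big(q^{-1}C^{-1}\nu-\nu\big)\otimes\nu,\qquad M_{\nu,2}(U)=2\nu\otimes\big(\nu-p^{-1}C\nu\big).
\]
These matrices are trace-free and have rank at most one. Let $R_1$ and $R_2$ be the half-turns about $U^{-T}\nu$ and $U\nu$. Multiplying out, one finds the classical twinning formulas (Mallard's law, see \cite{Bh03})
\[
R_iUP_\nu=U(Id+M_{\nu,i}(U)),\qquad i=1,2 .
\]
We call $U\mapsto U(Id+\tau M_{\nu,i}(U))$ a \emph{move} with parameter $\tau\in\R$. There are $18$ moves. We perform all of them in a fixed order, and then all of them a second time. The result is a real-analytic map $\Gamma:\Sigma\times\R^{36}\to\Sigma$ with $\Gamma(U,0)=U$.

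For $\tau\in[0,1]$ a move sends $U$ into $K(U)^{lc}$. This set is invariant under $SO(3)$ on the left and $\cP$ on the right. So $V\in K(U)^{lc}$ implies $K(V)^{lc}\subseteq K(U)^{lc}$, and therefore
\begin{equation}\label{eq: inhull}
K(\Gamma(U,t))\subseteq K(U)^{lc}\qquad\text{for }t\in[0,1]^{36}.
\end{equation}
The matrix $c(U,t)=\Gamma(U,t)^T\Gamma(U,t)$ lies in the five-dimensional manifold of positive definite matrices with determinant one. We call $t$ \emph{regular} for $U$ if $D_tc(U,t)$ has rank five, and define
\[
\cO(U)=\bigcup\big\{K(\Gamma(U,t)):\ t\in(0,1)^{36}\text{ regular for }U\big\}.
\]
This set is bounded, and it is open by the submersion theorem.

\begin{proposition}\label{prop: reducible}
Let $U\in\Sigma\setminus SO(3)$. Then the following hold:
\begin{enumerate}[(i)]
\item The regular parameters are dense in $\R^{36}$. In particular, $\cO(U)\neq\emptyset$.
\item $\cO(U)$ is reducible to $K(U)$.
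\end{enumerate}
\end{proposition}

\begin{proof}
By analyticity, (i) follows once we find one regular parameter. We look for it in the form $t=(s,0)$ with $s\in\R^{18}$.

First we choose $s$ such that $c(U,(s,0))$ has three distinct eigenvalues. If $U^TU$ already does, take $s=0$. Otherwise its eigenvalues are $\mu,\mu',\mu'$ with $\mu\ne\mu'$. Its eigenvectors fill a line and a plane, so one of the nine axes $\nu$ is not an eigenvector. The plane spanned by $\nu$ and $U^TU\nu$ is invariant under $U^TU$. The move $(\nu,1)$ changes only the corresponding $2\times2$ block of $U^TU$. It preserves the determinant of this block, while the trace is a non-constant quadratic polynomial in $\tau$. For small $\tau\ne0$ the eigenvalues of the block are thus close to, but different from, $\mu$ and $\mu'$. The third eigenvalue is still $\mu'$, so all three are distinct.

Now write $C=c(U,(s,0))$. The derivatives of $c$ with respect to the last $18$ parameters are the matrices $2(CM_{\nu,i})_{sym}$, where
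\begin{equation}\label{eq: directions}
CM_{\nu,1}=2(q^{-1}\nu-C\nu)\otimes\nu,\qquad CM_{\nu,2}=2C\nu\otimes(\nu-p^{-1}C\nu).
\end{equation}
Suppose that they do not span the tangent space $\{D=D^T:C^{-1}:D=0\}$. Then they are orthogonal to a symmetric matrix $Z$ which is not a multiple of $C^{-1}$. For each axis this means
\[
q^{-1}\,\nu\cdot Z\nu=\nu\cdot ZC\nu=p^{-1}\,C\nu\cdot ZC\nu=:\lambda_\nu .
\]
If $\nu$ is not an eigenvector of $C$, these identities say that the quadratic form of $Z-\lambda_\nu C^{-1}$ vanishes on the plane $\Pi_\nu=\operatorname{span}\{\nu,C\nu\}$. By the min-max principle, $\lambda_\nu$ is then the middle eigenvalue of $Z$ relative to $C^{-1}$, and so does not depend on $\nu$. A non-zero quadratic form on $\R^3$ vanishes on at most two planes. Hence there are at most two different planes $\Pi_\nu$.

At least six axes are not eigenvectors, and a plane contains at most four axes. So there are exactly two such planes, and each equals $\Pi_\nu$ for at least two axes. Each is therefore invariant under $C$, and so is spanned by two eigenvectors. The union of the two planes thus contains all three eigendirections, and hence all nine axes. But two planes contain at most eight axes. This contradiction proves (i).

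For (ii), let $F\in K(\Gamma(U,t))$ with $t\in(0,1)^{36}$ regular. By the implicit function theorem, for every $V\in\Sigma$ close to $U$ there is $t'\in(0,1)^{36}$ with $c(V,t')=c(U,t)$. Then $F\in K(\Gamma(V,t'))\subseteq K(V)^{lc}$ by \eqref{eq: inhull}. By (i) we can take $V=\Gamma(U,r)$ with $r\in(0,1)^{36}$ regular and as small as we like. Given $\delta>0$, we then have $K(V)\subseteq\cO(U)\cap K(U)_\delta$, which proves (ii).
\end{proof}

\subsection{Existence of Stress-Free States}

We can now answer the question about \eqref{eq: problem}.

\begin{theorem}\label{thm: cubic}
Let $U\in\Sigma\setminus SO(3)$, and let $K=K(U)$ or $K=K(U)^{-1}$. Let $p>3$ and let $\Omega\subseteq\R^3$ have connected boundary. There is $\eps_0>0$ such that for every $\alpha\in L^p(\Omega;\R^{3\times3})$ with $\div\alpha=0$ and $\|\alpha\|_{L^p}\le\eps_0$ there is a measurable field $F:\Omega\to K$ with $\curl F=\alpha$.
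\end{theorem}

\begin{proof}
We may assume $p<\infty$. By Proposition \ref{prop: reducible} there is a non-empty set $\cO$ which is reducible to $K$. Fix $V\in\cO$. Since $\partial\Omega$ is connected, $\alpha$ has a vector potential: $\alpha=\curl A$ with $\|A\|_{W^{1,p}}\lesssim\|\alpha\|_{L^p}$, see \cite{AS}. Hence $A$ is small in $C^{0,\gamma}$, $\gamma=1-3/p$. Proposition \ref{prop: det}, applied at the constant field $V$, gives a H\"older field $F_0=V+A+\nabla\psi$ with $\det F_0=1$ and $\|F_0-V\|_\infty\lesssim\eps_0$. If $\eps_0$ is small, $F_0$ takes values in $\cO$, and Theorem \ref{thm: flex} applies.
\end{proof}

\begin{remark}
On a ball of radius $L$ the smallness condition reads $L^{1-3/p}\|\alpha\|_{L^p}\le\eps_0$. So every dislocation density in $L^p$, $p>3$, is stress-free on sufficiently small balls.
\end{remark}

\begin{remark}
The construction also applies to a single twin in the plane, $K=\{F\in\Sigma:F^TF\in\{C,P_\nu CP_\nu\}\}$, where $\det C=1$ and $\nu$ is not an eigenvector of $C$. Here $\Pi_\nu=\R^2$, so the two moves already have full rank. Thus two wells suffice to carry a small constant $\curl$ in dimension $2$, whereas one well does not \cite{A19}.
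\end{remark}

An energy with the full symmetry of a Bravais lattice has the wells $K_\infty=SO(3)\,U\,SL(3,\Z)$. Fonseca \cite{Fo} showed that the relaxation of such an energy depends only on the determinant. In this case no smallness is needed.

\begin{theorem}\label{thm: lattice}
Let $U\in\Sigma$, and let $\alpha=\curl A$ in $\Omega$ for some $A\in C^\infty_c(\R^3;\R^{3\times3})$. Then $\alpha$ is the $\curl$ of a bounded measurable field $F:\Omega\to K_\infty$. The same holds with $K_\infty^{-1}$ in place of $K_\infty$.
\end{theorem}

\begin{proof}
Let $A^1,A^2,A^3$ be the rows of $A$. For large $\lambda$ the third component of $w=(A^1+\lambda e_1)\times(A^2+\lambda e_2)$ is at least $1$. Integrating along the flow lines of $w$ from the plane $\{x_3=0\}$, we find a smooth $\chi$ with $w\cdot(A^3+\nabla\chi)=1$. The field $F_0$ with rows $A^1+\lambda e_1$, $A^2+\lambda e_2$, $A^3+\nabla\chi$ is smooth and satisfies $\det F_0=1$ and $\curl F_0=\alpha$ in $\Omega$.

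Multiplying $U$ by an integer shear if necessary, we may assume $U\notin SO(3)$. Fix $V\in\cO(U)$. Every element of $\Sigma$ is a finite product $V\prod_k(Id+t_k\,e_{i_k}\otimes e_{j_k})$ with $i_k\ne j_k$. Varying one $t_k$ traces a rank-one line. So the product lies in the lamination hull of finitely many matrices $VM$ with $M\in SL(3,\Z)$. Consequently the open sets
\[
\cO_I=\Big(\bigcup_{M\in I}\cO(U)M\Big)^{lc},\qquad I\subseteq SL(3,\Z)\text{ finite},
\]
cover $\Sigma$. They increase with $I$, so one of them contains the compact set $F_0(\overline\Omega)\cup F_0(\overline\Omega)^{-1}$. It is reducible to $\bigcup_{M\in I}K(U)M\subseteq K_\infty$. We apply Theorem \ref{thm: flex} to $\cO_I$ or to $\cO_I^{-1}$.
\end{proof}

\section{The Critical Size is Governed by the Square Root of the Strain}\label{sec: size}

From now on $\alpha\in\R^{3\times3}$ is constant. For $E\in Sym_0$ and $\eta>0$ we set $K^\eta=K(\exp(\eta E))$ and
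\[
\cE_\eta(\alpha,L)=\inf\Big\{\fint_{B_L}\dist(F,K^\eta)^2\,dx:\ F\in L^2(B_L;\R^{3\times3}),\ \curl F=\alpha\Big\}.
\]
By scaling, $\cE_\eta(\alpha,L)=\cE_\eta(L\alpha,1)$.

\subsection{A Quantitative Estimate for One Well}

We use the rigidity estimate of \cite{FJM}: for $y\in W^{1,2}(B_1;\R^3)$,
\begin{equation}\label{eq: FJM}
\min_{R\in SO(3)}\|\nabla y-R\|_{L^2}\lesssim\|\dist(\nabla y,SO(3))\|_{L^2}.
\end{equation}
The next result contains the rigidity theorem of \cite{GA} as the case $d=0$. An analogous quartic energy scaling for small balls in a curved body was proved in \cite{MaSh}.

\begin{proposition}\label{prop: onewell}
There are $a_0,c,C>0$ with the following property. Let $F\in L^2(B_1;\R^{3\times3})$ satisfy $\curl F=\alpha$, and put $a=|\alpha|$ and $d=\|\dist(F,SO(3))\|_{L^2}$.
\begin{enumerate}[(i)]
\item If $a\le a_0$, there are $Q\in SO(3)$ and $u\in W^{1,2}(B_1;\R^3)$ such that $QF=Id+A_{Q\alpha}+\nabla u$ and $\|\nabla u\|_{L^2}\le C(d+a^2)$.
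\item In every case $d\ge c\min\{a^2,a\}$. The field $Id+A_\alpha$ has $d\le C\min\{a^2,a\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $Q$ such that $Id$ is a rotation closest to the mean of $QF$, and put $A=A_{Q\alpha}$. Then $QF-Id-A$ is curl-free, so it is a gradient $\nabla u$. As $A$ has mean zero, the minimum in \eqref{eq: FJM} for $y=x+u$ is attained at $R=Id$. For $a\le1$ we have $\exp(A)\in SO(3)$ and
\[
|\exp(A)(Id+\nabla u)-QF|\lesssim a(a+|\nabla u|).
\]
Hence \eqref{eq: FJM} gives $\|\nabla u\|_{L^2}\lesssim d+a^2+a\|\nabla u\|_{L^2}$. This proves (i) for small $a_0$.

For (ii) assume first that $a\le a_0$ and, without loss of generality, $d\le a^2$. We have
\[
\tfrac12(F^TF-Id)=(\nabla u)_{sym}+e+O\big(|\nabla u|(a+|\nabla u|)\big),\qquad e=\tfrac12A^TA .
\]
With $\kappa$ related to $Q\alpha$ by \eqref{eq: nye}, we have $e=\frac12(|\kappa x|^2Id-\kappa x\otimes\kappa x)$, and therefore
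\begin{equation}\label{eq: curvature}
\Delta\tr e-\div\div e=|\kappa|^2+\tfrac12\tr(\kappa^2)+\tfrac12(\tr\kappa)^2\ \ge\ \tfrac12a^2 .
\end{equation}
Fix $\varphi\in C_c^\infty(B_1)$ with integral one, and test the expansion with the symmetric, divergence-free field $\Delta\varphi\,Id-\nabla^2\varphi$. The term $(\nabla u)_{sym}$ drops out. By (i) the error term contributes $O(a^3)$. The left-hand side has $L^1$ norm $O(d+d^2)=O(d)$. So \eqref{eq: curvature} yields $a^2\lesssim d+a^3$. After decreasing $a_0$ we obtain $d\gtrsim a^2$.

If $a>a_0$, then $B_1$ contains at least $c(a/a_0)^3$ disjoint balls of radius $a_0/a$. Applying the rescaled estimate to each of them gives $d\gtrsim1$. Testing $\curl F=\alpha$ with $\varphi$ gives $a\lesssim d+1$, hence $a\lesssim d$. Finally, the singular values of $Id+A_\alpha(x)$ are $1$ and, twice, $(1+|\kappa x|^2)^{1/2}$, where now $\kappa$ corresponds to $\alpha$. This gives the upper bound.
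\end{proof}

\subsection{The Critical Size}

Let $E\ne0$. Put $\cS=\cD$ if $E\in\cD$, put $\cS=\cN$ if $E\in\cN$, and put $\cS=Sym_0$ otherwise. The first case includes the tetragonal and the second the trigonal transformation. Let $\pi$ and $\pi^\perp$ be the orthogonal projections of $Sym_0$ onto $\cS$ and onto its complement. They commute with conjugation by $\cP$. For $F\in\Sigma$ let $X(F)=\frac12\log(F^TF)\in Sym_0$.

We first show that $\cO(\exp(\eta E))$ has width $\eta$ along $\cS$ and width at least of order $\eta^2$ across $\cS$.

\begin{proposition}\label{prop: width}
There are $r,\eta_0>0$ and, for $0<\eta\le\eta_0$, matrices $X_\eta\in Sym_0$ with $|X_\eta|\lesssim\eta$, such that $\cO(\exp(\eta E))$ contains every $F\in\Sigma$ with
\[
|\pi(X(F)-X_\eta)|<r\eta\qquad\text{and}\qquad|\pi^\perp(X(F)-X_\eta)|<r\eta^2 .
\]
\end{proposition}

\begin{proof}
Each move acts on $X=\frac12\log C$ by an analytic map which fixes $0$. Write $C\nu=p\nu+z$ with $z\cdot\nu=0$. Then $z=2m+O(|X|^2)$, where $m=X\nu-(\nu\cdot X\nu)\nu$. Moreover $q^{-1}=p-|z|^2+O(|X|^3)$. From \eqref{eq: directions} we get
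\begin{align}
(CM_{\nu,i})_{sym}&=P_\nu XP_\nu-X+O(|X|^2),\qquad i=1,2,\label{eq: first}\\
(CM_{\nu,1}-CM_{\nu,2})_{sym}&=8\big(m\otimes m-|m|^2\nu\otimes\nu\big)+O(|X|^3).\label{eq: second}
\end{align}
In particular, the linear part of a move is $X\mapsto X+\tau(P_\nu XP_\nu-X)$, which preserves $\cS$. Hence $X(\eta,t)=X(\Gamma(\exp(\eta E),t))$ equals $\eta\,e(t)+O(\eta^2)$, where $e(t)\in\cS$ is a polynomial in $t$. Therefore
\[
Y(\eta,t)=\eta^{-1}\pi X(\eta,t)+\eta^{-2}\pi^\perp X(\eta,t)
\]
extends analytically to $\eta=0$. We claim that $D_tY(0,t)$ is onto $Sym_0$ for some $t=(s,0)$.

Put $E'=e(s,0)$. At $s=0$ we have $E'=E$, and a single move with $\tau=1$ can realize any transposition of the coordinate axes, up to signs. Since $E'$ is polynomial in $s$, the following holds for generic $s$. If $E\notin\cN$, the diagonal entries of $E'$ are distinct. If $E\notin\cD$, all off-diagonal entries of $E'$ are non-zero.

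The differential of $\log$ at $C$ is the identity up to $O(|X|)$. So by \eqref{eq: first}, the $\pi$-projection of the range of $D_tY(0,t)$ contains all matrices $P_\nu E'P_\nu-E'$. If $E\notin\cD$, the axes $e_i$ give three such matrices which span $\cN$. If $E\notin\cN$, the axes $e_i-e_j$ give matrices whose diagonal parts span $\cD$. Thus the range projects onto $\cS$.

By \eqref{eq: second}, the range also contains the matrices $\pi^\perp(m\otimes m-|m|^2\nu\otimes\nu)$, with $m$ computed from $E'$. If $\cS=\cD$, the axis $e_i-e_j$ gives a non-zero multiple of $(e_i\otimes e_j)_{sym}$, and these matrices span $\cN$. If $\cS=\cN$, let $x=E'_{12}$, $y=E'_{13}$, $w=E'_{23}$. The axes $e_1$ and $e_2$ give
\[
\operatorname{diag}(-x^2-y^2,\,x^2,\,y^2)\qquad\text{and}\qquad\operatorname{diag}(x^2,\,-x^2-w^2,\,w^2),
\]
which span $\cD$. The claim follows.

By analyticity, $D_tY(0,t_*)$ is onto for some $t_*\in(0,1)^{36}$. By the implicit function theorem there is $r>0$ such that, for small $\eta$, every point within distance $2r$ of $Y(\eta,t_*)$ equals $Y(\eta,t)$ for a regular $t\in(0,1)^{36}$. We take $X_\eta=X(\eta,t_*)$.
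\end{proof}

Next we construct fields with constant $\curl$ whose strain fits into this set.

\begin{proposition}\label{prop: field}
For every sufficiently small $\beta\in\R^{3\times3}$ there are $Q\in SO(3)$ and $G\in C^{0,1/2}(\overline{B_2};\Sigma)$ such that
\[
\curl G=Q\beta,\qquad|X(G)|\lesssim|\beta|^2,\qquad|\pi^\perp X(G)|\lesssim|\beta|^4 .
\]
\end{proposition}

\begin{proof}
Consider $G_0=Id+A+\nabla v+\nabla w$ with $A=A_\beta$. Here $v$ and $w$ will be polynomials in $x$ whose coefficients are quadratic and cubic forms in $\beta$, respectively. Then $\frac12(G_0^TG_0-Id)=e_2+e_3+O(|\beta|^4)$, where
\[
e_2=(\nabla v)_{sym}+\tfrac12A^TA,\qquad e_3=(\nabla w)_{sym}+(A^T\nabla v)_{sym}.
\]
It suffices to achieve that $e_2$ and $e_3$ take values in $\cS$, possibly after replacing $\beta$ by $Q\beta$. Indeed, they are then trace-free, so $\det G_0=1+O(|\beta|^4)$ in $C^{0,1/2}$. Proposition \ref{prop: det} at the field $Id$ gives $G=G_0+\nabla\psi$ with $\det G=1$ and $|\nabla\psi|\lesssim|\beta|^4$. Then $X(G)=e_2+e_3+O(|\beta|^4)$.

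If $\cS\supseteq\cN$, we make the diagonals of $e_2$ and $e_3$ vanish by integrating the equations for $\partial_iv_i$ and $\partial_iw_i$ in $x_i$. We take $Q=Id$.

Now let $\cS=\cD$. Let $s$ be a symmetric matrix of homogeneous polynomials of degree $k\in\{2,3\}$. We claim that there is a homogeneous polynomial field $u[s]$ of degree $k+1$, linear in $s$, such that $(\nabla u[s])_{sym}+s$ is diagonal and its trace is a constant multiple of $x_1x_2x_3$. For $k=2$ this multiple is necessarily zero.

To see this, note that the operator $u\mapsto(\partial_iu_j+\partial_ju_i)_{i<j}$ has determinant $\pm2\partial_1\partial_2\partial_3$. By Cramer's rule it is surjective on polynomials, so the off-diagonal entries can be removed. The fields $(\partial_1\phi,-\partial_2\phi,0)$ with $\phi=\phi(x_1,x_2)$ have a diagonal strain. Their divergence $(\partial_1^2-\partial_2^2)\phi$ is an arbitrary polynomial in $x_1,x_2$. Adding such fields and their permutations removes from the trace every monomial in which one variable is missing. This proves the claim. By averaging over $\cP$ we may assume that $s\mapsto u[s]$ commutes with the action of $\cP$.

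With $v=u[\frac12A^TA]$ and $w=u[(A^T\nabla v)_{sym}]$ we get $e_2\in\cD$. Moreover $e_3$ is diagonal and $\tr e_3=\omega(\beta)\,x_1x_2x_3$, where $\omega$ is a cubic form. Let $P$ be the quarter-turn about the third axis. The field $P^TG_0(Px)P$ is the one constructed from $P^T\beta P$, and $x_1x_2x_3$ changes sign under $P$. Hence $\omega(P^T\beta P)=-\omega(\beta)$. Consider the average
\[
\bar\omega(\beta)=\int_{SO(3)}\omega(Q\beta)\,dQ
\]
with respect to the Haar measure. It is a cubic form in the three columns of $\beta$ which is invariant under $SO(3)$. Such invariants are generated by the scalar products and the determinant, so $\bar\omega$ is a multiple of $\det\beta$. On the other hand, $\bar\omega(\beta P)=-\bar\omega(\beta)$. Thus $\bar\omega=0$. Since $SO(3)$ is connected, there is $Q$ with $\omega(Q\beta)=0$, and for this $Q$ also $e_3\in\cD$.
\end{proof}

Combining these propositions with Theorem \ref{thm: flex} we obtain \eqref{eq: law}.

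\begin{theorem}\label{thm: size}
Let $E\in Sym_0$, $|E|=1$. There are $c,C,\eta_0>0$, depending only on $E$, such that for all $0<\eta\le\eta_0$, $\alpha\in\R^{3\times3}$ and $L>0$ the following hold with $a=|\alpha|L$:
\begin{enumerate}[(i)]
\item If $a\le c\sqrt\eta$, there is a measurable $F:B_L\to K^\eta$ with $\curl F=\alpha$.
\item If $a\ge C\sqrt\eta$, then $c\min\{a^4,a^2\}\le\cE_\eta(\alpha,L)\le C\min\{a^4,a^2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $L=1$ and $\eta\le1$. The Hausdorff distance between $K^\eta$ and $SO(3)$ is at most $2\eta$. So (ii) follows from Proposition \ref{prop: onewell} (ii) and the triangle inequality.

For (i), let $V=\exp(X_\eta)$ with $X_\eta$ from Proposition \ref{prop: width}. Let $Q$ and $G$ be given by Proposition \ref{prop: field} for $\beta=\alpha V$. On $\overline{B_1}$ define $F_0(x)=Q^TG(Vx)V$. Then $\det F_0=1$ and $\curl F_0=\beta\cof V=\alpha$. The matrix $X(F_0)$ is an analytic function of $X_\eta$ and $X(G)$, and it equals their sum if one of them vanishes. Hence $X(F_0)=X_\eta+X(G)+O(\eta a^2)$, and so
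\[
|\pi(X(F_0)-X_\eta)|\lesssim a^2\le c^2\eta,\qquad|\pi^\perp(X(F_0)-X_\eta)|\lesssim a^4+\eta a^2\le(c^4+c^2)\eta^2 .
\]
For small $c$, Proposition \ref{prop: width} shows that $F_0$ takes values in $\cO(\exp(\eta E))$. We conclude by Proposition \ref{prop: reducible} and Theorem \ref{thm: flex}.
\end{proof}

\begin{remark}
Theorem \ref{thm: size} also holds for the wells $(K^\eta)^{-1}$. Part (ii) is unchanged. In Proposition \ref{prop: field} one treats $GG^T$ in place of $G^TG$ and averages $\omega(\beta Q)$ in place of $\omega(Q\beta)$. The rotation is removed by passing to $G(Q^Tx)Q^T$. Then $F_0=V^{-1}G$ with $\beta=V\alpha$ satisfies $F_0^{-1}\in\cO(\exp(\eta E))$.
\end{remark}

\subsection{The Energy in the Critical Regime}

It remains to describe the source of the stress when $|\alpha|^2L^2$ is comparable to $\eta$. The following result includes a single well as the case $E=0$. Apart from Proposition \ref{prop: onewell}, its proof follows the linearization of multi-well energies by Schmidt \cite{Sc}.

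\begin{theorem}\label{thm: limit}
Let $E\in Sym_0$, $K^{lin}=\{P^TEP:P\in\cP\}$ and $\alpha\in\R^{3\times3}$. Then
\[
\lim_{\eta\to0}\frac{\cE_\eta(\sqrt\eta\,\alpha,1)}{\eta^2}=\min_{Q\in SO(3)}\ \inf_{u\in W^{1,2}}\fint_{B_1}\dist\Big((\nabla u)_{sym}+\tfrac12A_{Q\alpha}^TA_{Q\alpha},\,K^{lin}\Big)^2dx .
\]
\end{theorem}

\begin{proof}
The infimum on the right is continuous in $Q$, so the minimum exists. Let $A$ be skew-symmetric and $F=Id+\sqrt\eta A+\eta H$. Then $(F^TF)^{1/2}=Id+\eta(H_{sym}+\frac12A^TA)+O(\eta^{3/2})$, and therefore
\begin{equation}\label{eq: expansion}
\eta^{-1}\dist(F,K^\eta)\to\dist\big(H_{sym}+\tfrac12A^TA,K^{lin}\big),
\end{equation}
uniformly for bounded $A$ and $H$. Using the fields $Q^T(Id+\sqrt\eta A_{Q\alpha}+\eta\nabla u)$ with $u$ smooth, we obtain the upper bound.

For the lower bound let $F_\eta$ be minimizers up to $o(\eta^2)$, along a sequence which realizes the lower limit. By the upper bound, $\|\dist(F_\eta,SO(3))\|_{L^2}\lesssim\eta$. Proposition \ref{prop: onewell} (i) gives
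\[
Q_\eta F_\eta=Id+\sqrt\eta A_{Q_\eta\alpha}+\eta\nabla u_\eta
\]
with $u_\eta$ bounded in $W^{1,2}$. By the decomposition lemma \cite{FMP}, along a subsequence there are $\tilde u_\eta\in W^{1,2}$ such that $|\nabla\tilde u_\eta|^2$ is equi-integrable and $|\{\nabla\tilde u_\eta\ne\nabla u_\eta\}|\to0$. On the set where $\nabla\tilde u_\eta=\nabla u_\eta$ and $|\nabla\tilde u_\eta|\le M$ we apply \eqref{eq: expansion}. By equi-integrability, the complement contributes arbitrarily little to the limiting functional of $\tilde u_\eta$ if $M$ is large and $\eta$ is small. Since $(Q_\eta,\tilde u_\eta)$ is admissible on the right-hand side, the lower bound follows.
\end{proof}

\begin{remark}
The eigenstrain $e=\frac12A_{Q\alpha}^TA_{Q\alpha}$ is a quadratic polynomial in $x$. Its Saint-Venant incompatibility $\curl(\curl e)^T$ is therefore a constant matrix, which is quadratic in $\alpha$ and whose trace is the left-hand side of \eqref{eq: curvature}. This source is absent from the linear theory and never vanishes for $\alpha\neq0$. A single well can respond to it only by stress. Martensite absorbs it completely in bodies up to a size of order $\sqrt\eta/|\alpha|$.
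\end{remark}

\end{document}
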